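# Universally optimal confidence sets for linear functionals of solutions to integral equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a linear functional of a function $g$ that solves $E\{Y-g(W,X)\mid Z,X\}=0$ and is known to lie in a bounded class. The dependence between $W$ and $Z$ may be arbitrarily weak, no variable has to be discrete, and the class need not be convex, compact or Glivenko–Cantelli. We give a confidence set of Anderson–Rubin type that is valid at every sample size, and we compare it, law by law, with every other uniformly valid set. First, we identify its limit and show that every valid set must cover each point of that limit. Second, whatever precision a valid set attains with $n$ observations, ours attains with order $n^2+nJ$ observations, where $J$ is the number of cells needed to resolve the dependence on $(Z,X)$. The constants do not depend on the complexity of the class. The term $n^2$ disappears if the competitor, like our set, remains valid when the first stage drifts over the sample. Third, no procedure can replace the exponent 2 by a smaller one. When the solution is only assumed to be bounded, we obtain the optimal limits in closed form. For the proximal average treatment effect with a continuous outcome proxy, the optimal limit involves neither proxy.

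## 1 Introduction

Instrumental variable and proximal methods lead to parameters of the form
$$
\varphi=E_P\{m(O,g)\},\qquad\text{where}\qquad E_P\{Y-g(W,X)\mid Z,X\}=0. \tag{1}
$$
Here $O=(Y,Z,W,X)$ has law $P$, and $m(O,\cdot)$ is known and linear. Smucler, Robins and Rotnitzky (2025) studied models in which $W$ and $Z$ may be almost independent given $X$. They proved that a uniformly valid confidence set must be as wide as the parameter range under some laws, and that inverting the usual score test fails. They gave a valid set for binary $Z,W,X$ and left the general problem open.

Graham and Rotnitzky (2026) showed that some restriction on the solutions is unavoidable. Without one, $\varphi$ is Hellinger discontinuous when the equation and its dual are ill-posed, whereas a norm bound restores continuity. We therefore suppose that $g$ lies in a known bounded class $\mathcal G$, and we leave the first stage, that is, the law of $W$ given $(Z,X)$, unrestricted. Worst-case length cannot rank procedures in such a model, because all of them are uninformative at some laws. The relevant question is how small a uniformly valid set can be at each individual law, and whether one procedure can be that small at all laws at once.

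We give three results. Theorem 1 determines the smallest possible limit of a valid set at every law, and shows that one explicit set attains it. Theorem 2 compares that set at finite sample sizes with an arbitrary competitor, which may be designed for the true law. It suffices, essentially, to square the sample size. If coverage is also required under a drifting first stage and $(Z,X)$ is finitely valued, a constant factor suffices. Theorem 3 shows that the square cannot be improved by any procedure.

Projection of an Anderson and Rubin (1949) region is a classical idea (Dufour, 1997), and is usually regarded as conservative; see Andrews, Stock and Sun (2019) and Ding and Yap (2026). Nonparametric test inversion was developed by Santos (2012) and Chernozhukov, Newey and Santos (2023) under compactness or sieve conditions. Feng et al. (2021) gave finite-sample intervals of this type for kernel classes, and Babii (2020) gave honest sets under source conditions. The only unusual feature of our construction is that some instruments are built from the candidate function, as in calibration tests (Hébert-Johnson et al., 2018). Our contribution is the optimality theory. Donoho (1994) developed such a theory for a known operator and a convex class. We know of no counterpart for an unknown operator and a general class.

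Our lower bounds treat a large sample as if it were the population. This device appears in distribution-free inference (Barber, 2020) and in testable learning (Gollakota, Klivans and Kothari, 2023), and is related to the arguments of Robins and Ritov (1997). The proof of Theorem 3 uses moment matching as in Raskhodnikova et al. (2009), together with an idea of Blais, Ferreira Pinto and Harms (2021) that links function classes to support size.

Section 2 describes the model. Section 3 defines the set and its limit, Section 4 gives the finite-sample comparisons, and Section 5 computes the limit in examples. Proofs are in the Appendix.

## 2 The model

The variables take values in Borel subsets $\mathcal Y,\mathcal Z,\mathcal W,\mathcal X$ of Euclidean spaces. Let $\mu=\mu_Y\times\mu_Z\times\mu_W\times\mu_X$ be a product of $\sigma$-finite measures, and let $\mathcal P(\mu)$ be the set of laws dominated by $\mu$. Write
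$$
V=(Z,X),\qquad \rho_g=Y-g(W,X),\qquad m_g=m(O,g).
$$
We assume that $m_g$ depends on $O$ only through $(W,X)$.

**Example 1** (Proximal average treatment effect; Miao, Geng and Tchetgen Tchetgen, 2018). Here $X=(A,L)$, where $A\in\{0,1\}$ is a treatment, $Z$ and $W$ are proxies, and $m_g=g(W,1,L)-g(W,0,L)$.

**Example 2** (Nonparametric instrumental variables; Newey and Powell, 2003). Here $X$ is absent. For a known weight $a$, either $m_g=a(W)g(W)$ or $m_g=\int ag\,d\mu_W$.

**Example 3** (Average treatment effect with an instrument; Wang and Tchetgen Tchetgen, 2018). Here $Z,W\in\{0,1\}$ and $m_g=g(1,X)-g(0,X)$.

The next two conditions hold throughout.

**Condition 1.** We have $\mathcal Y\subset[-1,1]$. For each $g\in\mathcal G$, the functions $g$ and $m_g$ are continuous, $|g|\le1$ and $|m_g|\le2$. There is $c\in(0,1]$ such that each $g\in\mathcal G$ admits conditional laws $\nu_g^{+}(\cdot\mid x)$ and $\nu_g^{-}(\cdot\mid x)$ of $(Y,W)$, dominated by $\mu_Y\times\mu_W$, under which $\rho_g$ has mean at least $c$ and at most $-c$, respectively, for every $x$.

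The numerical bounds are a choice of scale. The last requirement says that residuals of both signs are possible. It holds if $|g|\le B<1$ on $\mathcal G$ and $\mu_Y$ charges both $[-1,-B)$ and $(B,1]$.

**Condition 2.** There are $\varepsilon_k\to0$ and integers $M_k$ such that each $g\in\mathcal G$ admits increasingly fine Borel partitions $\mathcal L_k(g)$ of $\mathcal X$, with at most $M_k$ cells, for which
$$
\sup_w\big\{|g(w,x)-g(w,x')|+|m_g(w,x)-m_g(w,x')|\big\}\le\varepsilon_k \tag{2}
$$
whenever $x$ and $x'$ lie in the same cell.

This is automatic if $\mathcal X$ or $\mathcal W$ is finite. On compact domains, it also holds if the functions $g$ and $m_g$ are uniformly equicontinuous in one of their two arguments, however rough they are in the other.

The model $\mathcal M$ consists of the pairs $(P,g)\in\mathcal P(\mu)\times\mathcal G$ that satisfy the equation in (1). A possibly randomized set $C_n'$, based on $n$ independent copies of $O$, is *valid at level $1-\alpha'$* if
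$$
P\{E_P(m_g)\in C_n'\}\ge1-\alpha'\quad\text{for all }(P,g)\in\mathcal M .
$$
Our lower bounds hold for every $n$ and $\alpha'$, so they also apply to sequences of sets that are only asymptotically uniformly valid.

The model does not require $\varphi$ to be identified. Smucler, Robins and Rotnitzky (2025) do require it. Let $\mathcal M_0$ be the corresponding submodel, in which $h\mapsto E_P\{m(O,h)\}$ has a Riesz representer $\alpha_P$ and $E_P\{q(V)\mid W,X\}=\alpha_P$ for some square-integrable $q$. The distinction does not affect our results.

**Proposition 1.** *Suppose that Condition 3 in the Appendix holds. If a confidence set is valid over $\mathcal M_0$, its closure is valid over $\mathcal M$ at the same level.*

Condition 3 covers Examples 1–3 when $\mu_Z$ is atomless, or when $Z$ and $W$ take the same finite number of values.

## 3 Main results

Fix increasingly fine finite partitions $\mathcal I_k$ of $\mathcal Z\times\mathcal X$ that generate the Borel sets. Let $\mathcal I_k(g)$ be the common refinement of $\mathcal I_k$ and $\mathcal L_k(g)$, and let $J_k\ge k$ bound its number of cells for all $g$. With $\mathbb P_n$ the empirical measure and $0/0=0$, define
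$$
\mathrm{AR}_{n,k}(g)=\Bigg[\sum_{I\in\mathcal I_k(g)}\frac{\{\mathbb P_n(1_I\rho_g)\}^2}{\mathbb P_n(1_I)}\Bigg]^{1/2},\qquad t_{n,k}=4\sqrt{\frac{J_k+\log(4/\alpha)}{n}} .
$$
Our confidence set is
$$
C_n=\Big\{\theta:\ \inf_{g\in\mathcal G}\max\big(|\mathbb P_nm_g-\theta|,\ \mathrm{AR}_{n,k}(g)\big)\le t_{n,k}\ \text{ for every }k\Big\}. \tag{3}
$$
We take infima over $\mathcal G$, and events concerning confidence sets, to be measurable.

**Proposition 2.** *For every $n$, the set $C_n$ is valid at level $1-\alpha$.*

To describe its limit, let
$$
\Delta_{n,k}(\theta)=\inf_{g\in\mathcal G}\Big\{|\mathbb P_nm_g-\theta|+\sum_{I\in\mathcal I_k(g)}|\mathbb P_n(1_I\rho_g)|\Big\}, \tag{4}
$$
$$
\Theta(P)=\Big\{\theta:\ \liminf_{n}E_P\{\Delta_{n,k}(\theta)\}=0\ \text{ for every }k\Big\}.
$$
The infimum over $g$ is taken before the limit in $n$. Consequently, $\Theta(P)$ can be a whole interval even when $\varphi$ is identified at $P$. The next theorem shows that no valid procedure avoids this enlargement.

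**Theorem 1.** *For every $P\in\mathcal P(\mu)$, the set $\Theta(P)$ is compact and the following hold.*

*(a) Almost surely, every open set containing $\Theta(P)$ contains $C_n$ for all large $n$.*

*(b) For every $n$ and every set $C_n'$ that is valid at level $1-\alpha'$,*
$$
P\big(\theta\in\overline{C_n'}\big)\ge1-\alpha'\quad\text{for every }\theta\in\Theta(P).
$$

Part (b) applies to $C_n$ itself, which is closed. The theorem also implies that $\Theta(P)$ does not depend on the partitions chosen. Applying (b) to the endpoints of $\Theta(P)$ gives a sharp diameter bound at every law.

**Corollary 1.** *If $(P,g)\in\mathcal M$ and $C_n'$ is valid at level $1-\alpha$, then $P\{\operatorname{diam}C_n'\ge\operatorname{diam}\Theta(P)\}\ge1-2\alpha$. Hence, for $\alpha<1/2$, valid sets whose diameter tends to zero in probability under $P$ exist if and only if $\Theta(P)$ is a single point. In that case $C_n$ is such a set.*

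The instruments that depend on $g$ cannot be dropped. Let $Z$ be absent, let $\mathcal G$ consist of the continuous functions of $x$ alone that are bounded by $1/2$, and let $m_g=Wg(X)$. Suppose that under $P$ the covariate $X$ is atomless, $Y=0$, and $W$ is a fair sign independent of $X$. The choice $g(X_i)=W_i/2$ is asymptotically orthogonal to every fixed instrument and gives $\mathbb P_nm_g=1/2$. Instruments built from the level sets of $g$ force $\mathbb P_n|g|$ to be small, so that $\Theta(P)=\{0\}$.

## 4 Comparisons at finite sample sizes

We now ask how many observations $C_N$ needs in order to match a competitor that uses $n$. This depends on how finely $V$ must be resolved. Let $P_{[k]}$ be the law obtained by drawing $V$ from $P_V$ and then drawing $(Y,W)$ from its law under $P$ given only the cell of $\mathcal I_k$ that contains $V$. Let $\omega_k$ be the supremum of the left side of (2) over $g\in\mathcal G$ and over points $(z,x),(z',x')$ in a common cell of $\mathcal I_k$.

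We also consider a larger *sequential model*. In it, the conditional law $P_i$ of $O_i$ given $O_1,\dots,O_{i-1}$ satisfies $(P_i,g)\in\mathcal M$ for a fixed $g$, and has a fixed marginal for $V$. The parameter is $n^{-1}\sum_iE_{P_i}(m_g)$. Thus the residuals are martingale differences, and the first stage may change over the sample. We prove Proposition 2 in this larger model.

**Theorem 2.** *For all $\epsilon,\sigma>0$ there is a constant $K$, depending only on $\epsilon,\sigma,\alpha$ and $c$, with the following property. Let $P\in\mathcal P(\mu)$ satisfy $\operatorname{var}_P(Y\mid Z,W,X)\ge\sigma^2$, and let $n$ and $k$ satisfy*
$$
\|P^n-P_{[k]}^n\|_{TV}\le\epsilon,\qquad \omega_k^2\le1/(Kn). \tag{5}
$$
*For a closed set $F\subset\mathbb R$, let $F^+$ be the set of points within $\epsilon/\sqrt n$ of $F$.*

*(a) If $C_n'$ is valid at level $1-\alpha'$ and $N\ge K(n^2+nJ_k)$, then for every closed $F$,*
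$$
(1-\alpha')\,P(C_N\not\subset F^+)\le P(C_n'\not\subset F)+2\epsilon. \tag{6}
$$

*(b) If $C_n'$ is valid at level $1-\alpha'$ over the sequential model, then (6) holds as soon as $N\ge KnJ_k$.*

In words, if any valid procedure confines the parameter to $F$ with high probability, then $C_N$ confines it to $F^+$. The competitor may be chosen with knowledge of $P$. The set $C_N$ uses neither $P$ nor the value of $k$ in (5).

When $V$ is finitely valued, we can let $\mathcal I_1$ consist of singletons, and (5) holds with $k=1$. In the sequential model, $C_N$ is then optimal up to a constant factor in sample size, at every law covered by the theorem and for every class $\mathcal G$. When $V$ is continuous, the cost is the factor $J_k$. For example, let $V\in[0,1]^d$, let the conditional law of $(Y,W)$ be Lipschitz in $v$ for the Hellinger distance, and let $g$ and $m_g$ be uniformly Lipschitz in $x$. Dyadic cells of side proportional to $n^{-1/2}$ then satisfy (5), so that $J_k=O(n^{d/2})$.

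The square in part (a) is the price of not knowing $P$, and every procedure must pay it.

**Theorem 3.** *For all $\alpha,\delta\in(0,1)$ there is $\theta_0>0$ such that the following holds for all large $n$. There is a problem with binary $Y$ and $Z$, finitely valued $W$, no covariates, a convex class $\mathcal G$ and $c=1/2$, and a family $\mathcal F$ of laws in $\mathcal M_0$ with $\varphi=0$ and $\operatorname{var}(Y\mid Z,W)=1$, such that:*

*(a) for each $P\in\mathcal F$, some set based on $n$ observations and valid at level $1-\alpha$ is contained in $[-\theta_0,\theta_0]$ with $P$-probability at least $1-\delta$;*

*(b) every set based on at most $n^{2-\delta}$ observations and valid at level $1-\alpha$ contains $2\theta_0$ with probability at least $1-\alpha-\delta$ under some $P\in\mathcal F$.*

## 5 The smallest confidence set in special cases

**Proposition 3.** *If $\mathcal G$ is compact and $g\mapsto m_g$ is continuous, both for the supremum norm, then $\Theta(P)$ is the identified set $\{E_P(m_g):(P,g)\in\mathcal M\}$.*

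The conclusion is different if $g$ is only known to be bounded.

**Proposition 4.** *Let $\mathcal G$ consist of all continuous functions bounded by $B<1$, and suppose that $(P,g)\in\mathcal M$ for some $g$.*

*(a) In Example 1, with $\mu_W$ atomless and $L$ finitely valued,*
$$
\Theta(P)=E_P\{(2A-1)Y\}+[-B,B].
$$

*(b) In Example 2, with $\mu_W$ atomless and $m_g=a(W)g(W)$,*
$$
\Theta(P)=\Big[\max_qE_P\{q(Z)Y-B|a(W)-q(Z)|\},\ \min_qE_P\{q(Z)Y+B|a(W)-q(Z)|\}\Big],
$$
*where $q$ ranges over bounded Borel functions.*

*(c) In Example 3, with $\mu_X$ atomless, $|E_P(Y\mid Z,W,X)|\le B$ and $S=2W-1$,*
$$
\Theta(P)=\Big[-2B+E_P\big|E_P(Y+BS\mid V)\big|,\ \ 2B-E_P\big|E_P(Y-BS\mid V)\big|\Big].
$$

In (a), the limit involves neither proxy, however informative the proxies are under $P$. As $B\uparrow1$ it becomes the no-assumptions bound of Manski (1990). In (b), if $E_P(Y\mid Z)=0$, the half-width is $B$ times the mean absolute deviation of $a(W)$ from its conditional median given $Z$. It vanishes only if $a(W)$ is a function of $Z$. Thus a bound on $g$, which Graham and Rotnitzky (2026) show restores Hellinger continuity, does not by itself yield shrinking confidence sets.

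## 6 Discussion

Under Conditions 1 and 2, the set (3) is uniformly valid under arbitrarily weak dependence and has the smallest possible limit at every law. Theorem 2 also provides a way to prove lower bounds for a new class $\mathcal G$: it is enough to show that the explicit set (3) is large.

Several questions remain. We have not optimized constants, and we do not claim that $C_n$ is semiparametrically efficient or that the factor $J_k$ in Theorem 2 is optimal. The optimization in (3) may be computationally difficult. Finally, our explicit description of the optimal limit does not cover unbounded classes, or classes so rough in both $w$ and $x$ that Condition 2 fails.

## 7 Appendix

### 7.1 Regularity conditions

The following condition is used only in Proposition 1.

**Condition 3.** The measure $\mu_Y$ is not concentrated at one point. Either $\mu_Z$ is atomless, or $\mu_Z$ and $\mu_W$ are counting measures on finite sets of equal size. There are a constant $C$ and a Markov kernel $\mathsf K$ on $\mathcal W\times\mathcal X$, mapping dominated laws to dominated laws, such that $|m(O,h)|\le C\,(\mathsf K|h|)(W,X)$.

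In Example 1, with $\mu_X$ the product of counting measure and a measure for $L$, the kernel redraws $A$ uniformly. In Example 3 it redraws $W$ uniformly. In Example 2 it is the identity if $m_g=ag$ with $a$ bounded, and it draws $W$ with density proportional to $|a|$ if $m_g=\int ag\,d\mu_W$ with $a$ integrable.

Below, events that involve a choice of $g$ may be read with outer probability. The bounds obtained on these events do not depend on the choice. Lemma 1, which is used repeatedly, is in Section 7.8.

### 7.2 Proof of Theorem 1

#### Part (a)

The function $\Delta_{n,k}$ is 1-Lipschitz and at least $|\theta|-2$, so $\Theta(P)$ is compact. By the Cauchy–Schwarz inequality, $\theta\in C_n$ implies $\Delta_{n,k}(\theta)\le2t_{n,k}$.

Changing one observation changes $\Delta_{n,k}(\theta)$ by at most $8/n$. McDiarmid's inequality and the Borel–Cantelli lemma give $\Delta_{n,k}(\theta)-E\Delta_{n,k}(\theta)\to0$ almost surely. If $\theta\notin\Theta(P)$, there are therefore $k$ and $\eta>0$ such that, almost surely, $\Delta_{n,k}(\theta)>2\eta$ for all large $n$. Then $C_n$ eventually misses $(\theta-\eta,\theta+\eta)$. Since $C_n\subset[-3,3]$ for large $n$, a finite covering proves (a).

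#### Part (b): reduction to approximate solutions

Fix $n$, $\theta\in\Theta(P)$ and $\eta>0$. Let $\psi(O_1,\dots,O_n)$ be the conditional probability, given the sample, that $\operatorname{dist}(\theta,C_n')\le\eta$. It suffices to show that $P^n\psi\ge1-\alpha'$ and then let $\eta\downarrow0$.

Take $\tau>0$ with $(1+4/c)\tau\le\eta$. Suppose that $R\in\mathcal P(\mu)$ and $g\in\mathcal G$ satisfy
$$
|E_R(m_g)-\theta|+E_R|E_R(\rho_g\mid V)|\le\tau. \tag{7}
$$
Lemma 1(a) gives $(Q,g)\in\mathcal M$ with $\|Q-R\|_{TV}\le\tau/c$, and hence $|E_Q(m_g)-\theta|\le\eta$. Validity at $(Q,g)$ implies
$$
R^n\psi\ge1-\alpha'-n\tau/c. \tag{8}
$$

#### Building a law from a large sample

Fix $j$ with $\varepsilon_j\le\tau/4$, and let $k\ge j$. Draw an auxiliary sample $O_1,\dots,O_N$ from $P$, and fix grids of dyadic cubes of side $2^{-\ell}$. Let $\kappa_i$ be the law of $V$ under $P$, conditioned on the $\mathcal I_k$-cell and the cube that contain $V_i$. Let $\lambda_i$ be the law of $(Y,W)$ under $P$, conditioned on the $\mathcal I_k$-cell containing $V_i$ and the cube containing $(Y_i,W_i)$.

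To any grouping of the indices into sets $H$, associate the law
$$
\frac1N\sum_H\frac1{|H|}\sum_{i,l\in H}\kappa_i\times\lambda_l\ \in\mathcal P(\mu).
$$
Let $R_0$ be this law when indices are grouped by the cells of $\mathcal I_k$. Let $R_g$ be this law when they are grouped by the common refinement of $\mathcal I_k$ and $\mathcal L_j(g)$.

Let $\mathcal E_\ell$ be the event that, for some $g$, the expression minimized in $\Delta_{N,k}(\theta)$ is below $\tau/4$, and $\rho_g$ and $m_g$ oscillate by at most $\tau/8$ on each product of a cube containing some $V_i$ and a cube containing some $(Y_l,W_l)$. By continuity, $\mathcal E_\ell$ increases to $\{\Delta_{N,k}(\theta)<\tau/4\}$ as $\ell\to\infty$.

On $\mathcal E_\ell$, take such a $g$. If $i$ and $l$ are in the same group, then $\rho_g$ and $m_g$ are within $\varepsilon_j+\tau/8$ of their values at $O_l$, almost surely under $\kappa_i\times\lambda_l$. The groups are unions of cells of $\mathcal I_k(g)$. The triangle inequality therefore bounds the left side of (7) for $R_g$ by $\tau/4+2(\varepsilon_j+\tau/8)\le\tau$. Thus (8) holds for $R_g$.

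#### Removing the dependence on $g$

Let $\psi_k$ be the conditional expectation of $\psi$ under $P^n$, given all pairs $(Y_i,W_i)$ and the $\mathcal I_k$-cells of all $V_i$. The laws $R_g$ and $R_0$ give the same distribution to $(Y,W)$ together with the cell of $V$. Hence $R_g^n\psi_k=R_0^n\psi_k$. For the same reason, $P_{[k]}^n\psi_k=P^n\psi$.

Fix $\delta>0$. Call a group of $R_g$ small if it contains less than a fraction $\delta/M_j$ of the indices in its $\mathcal I_k$-cell. The small groups have total mass at most $\delta$, and the remaining part of $R_g$ is at most $(M_j/\delta)R_0$. Consequently,
$$
R_g^n\psi\le R_0^n\psi_k+(M_j/\delta)^nR_0^n|\psi-\psi_k|+n\delta. \tag{9}
$$
The right side does not involve $g$.

#### Averaging over the auxiliary sample

A draw from $R_0$ selects $l$ uniformly and then selects $i$ uniformly in the same cell. Both indices are marginally uniform, and they coincide with probability at most $|\mathcal I_k|/N$. In $n$ draws, all $2n$ indices are therefore distinct except with probability at most $\gamma_N=(2n^2+n|\mathcal I_k|)/N$.

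Distinct indices $l$ have independent cells with the correct law. Given the cells and $2n$ distinct indices, the drawn values of $V$ and $(Y,W)$ are independent, and have their $P$-laws given the cell. Thus, for $0\le h\le1$,
$$
E(R_0^nh)\le P_{[k]}^nh+\gamma_N .
$$
Combining this with (8) and (9), and letting $\ell\to\infty$, gives
$$
\Big(1-\alpha'-\frac{n\tau}c\Big)P\Big\{\Delta_{N,k}(\theta)<\frac\tau4\Big\}\le P^n\psi+\gamma_N+\Big(\frac{M_j}\delta\Big)^n\big(P_{[k]}^n|\psi-\psi_k|+\gamma_N\big)+n\delta .
$$
Because $\theta\in\Theta(P)$, the probability on the left tends to one along a subsequence of $N$, while $\gamma_N\to0$.

Next let $k\to\infty$, with $j$ fixed. Martingale convergence gives $P^n|\psi-\psi_k|\to0$. Applied to the conditional density of $(Y,W)$ given $V$, and combined with Scheffé's lemma, it also gives $\|P_{[k]}-P\|_{TV}\to0$. Hence $P_{[k]}^n|\psi-\psi_k|\to0$. Letting $\delta\to0$ and then $\tau\to0$ proves (b). ∎

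### 7.3 Proof of Theorem 2

Here $C$ denotes constants that depend only on $\alpha,c,\sigma$. We take $K\ge8$. Write $t=t_{N,k}$ and $p_I=P(V\in I)$ for $I\in\mathcal I_k$, and discard the cells with $p_I=0$. We prove (b) first.

#### An urn representation of the sample

Draw an auxiliary sample of size $N$ from $P$, and fix a grid of dyadic cubes of side $2^{-\ell}$ for $W$. For each $i$ with $V_i\in I$, place in urn $I$ a ball marked with the cube containing $W_i$. Let $N_I$ be the number of balls in urn $I$, and put $\hat p_I=N_I/N$.

Generate $n$ new observations in sequence. At each step, draw $V$ from $P_V$, remove a random ball $b$ from the urn $I$ of its cell, and draw $(Y,W)$ from $P(\cdot\mid V\in I,W\in b)$. If the urn is empty, draw from $P(\cdot\mid V\in I)$ instead. Let $\mathsf R$ be the law of the new observations given the auxiliary sample.

Given the counts $N_I$, the marks in each urn are independent draws of the cube of $W$ given $V\in I$. Averaging over the auxiliary sample therefore gives
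$$
E(\mathsf R)=P_{[k]}^n. \tag{10}
$$
The past observations determine the contents of the urns. Let $R_i$ be the conditional law of the $i$th new observation given the past. It lies in $\mathcal P(\mu)$, has $V$-marginal $P_V$, and satisfies $\operatorname{var}_{R_i}(Y\mid V,W)\ge\sigma^2$.

#### The urns nearly satisfy the equation

Choose a point of each cell $I$, and let $x_I$ be its $X$-coordinate. Let $\mathcal E_\ell$ be the event that there are $\theta\notin F^+$ and $g\in\mathcal G$ such that
$$
|\mathbb P_Nm_g-\theta|\le2t,\qquad \mathrm{AR}_{N,k}(g)\le2t,
$$
and such that, for each $I$, the functions $g(\cdot,x_I)$ and $m_g(\cdot,x_I)$ oscillate by at most $t$ on every cube in urn $I$. These events increase with $\ell$, and their union contains $\{C_N\not\subset F^+\}$. Work on $\mathcal E_\ell$, with such $\theta$ and $g$.

Assign to a ball $b$ in urn $I$ the means of $Y-g(W,x_I)$ and of $m_g(W,x_I)$ under $P(\cdot\mid V\in I,W\in b)$. Let $\rho_{iI}$ and $m_{iI}$ be the averages of these numbers over the balls present before step $i$. For an empty urn, use the means given $V\in I$. All these quantities lie in $[-2,2]$.

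Let $\bar u_I$ be the average of $Y_l-E_P(Y\mid V\in I,W\in b_l)$ over the auxiliary observations in cell $I$, where $b_l$ is the cube of $W_l$ and an empty average is zero. Define
$$
\Xi=t^2+\omega_k^2+\sum_I\hat p_I\bar u_I^2+\sum_I\frac{(\hat p_I-p_I)^2}{p_I}.
$$
This quantity does not depend on $g$. Each of the two sums has mean at most $J_k/N$, so
$$
E(\Xi)\le C/(Kn). \tag{11}
$$
Since $\mathcal I_k(g)$ refines $\mathcal I_k$, the definition of $\mathcal E_\ell$ gives
$$
\sum_I\hat p_I\rho_{1I}^2\le C\Xi,\qquad \Big|\sum_I\hat p_Im_{1I}-\theta\Big|\le3t+\omega_k .
$$
The cells with $\hat p_I<p_I/2$ have total probability at most $4\Xi$, and $\sum_I|\hat p_I-p_I|\le\Xi^{1/2}$. Hence
$$
\sum_Ip_I\rho_{1I}^2+\Big(\sum_Ip_Im_{1I}-\theta\Big)^2\le C\Xi. \tag{12}
$$

We next account for the removal of balls. Consider a cell with $\hat p_I\ge p_I/2$. Since $N\ge8n$, Chebyshev's inequality shows that it is visited more than $Np_I/4$ times with probability at most $8/(Np_I)$. Given any smaller number of visits, the remaining balls form a simple random sample of size at least $Np_I/4$. Their averages then have means $\rho_{1I}$ and $m_{1I}$, and variances at most $16/(Np_I)$. Thus
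$$
E_{\mathsf R}\{(\rho_{iI}-\rho_{1I})^2+(m_{iI}-m_{1I})^2\}\le C/(Np_I).
$$
Multiply by $p_I$ and sum. These cells contribute at most $CJ_k/N\le C\Xi$, and the other cells contribute at most $C\Xi$. Replacing $x_I$ by $X$ changes each conditional mean by at most $\omega_k$. With (12), we obtain for every $i\le n$
$$
E_{\mathsf R}\Big[E_{R_i}\{E_{R_i}(\rho_g\mid V)^2\}+\{E_{R_i}(m_g)-\theta\}^2\Big]\le C\Xi. \tag{13}
$$

#### Applying the validity of the competitor

Apply Lemma 1(b) to each $R_i$ to obtain $Q_i$. Let $\mathsf Q$ be the process with conditional laws $Q_i$, using $Q_1$ after any history that is impossible under $\mathsf R$. It belongs to the sequential model, with parameter $\bar\varphi=n^{-1}\sum_iE_{Q_i}(m_g)$. The chain rule for Kullback–Leibler divergence, Lemma 1(b) and (13) give
$$
\mathrm{KL}(\mathsf R\,\|\,\mathsf Q)\le Cn\Xi,\qquad E_{\mathsf R}|\bar\varphi-\theta|\le C\Xi^{1/2}.
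$$
Validity gives $\mathsf Q(\bar\varphi\in C_n')\ge1-\alpha'$. If $\bar\varphi\in C_n'$ and $|\bar\varphi-\theta|\le\epsilon/\sqrt n$, then $C_n'\not\subset F$. We may assume $\epsilon\le1$. By the Pinsker and Markov inequalities,
$$
\mathsf R(C_n'\not\subset F)\ge(1-\alpha')1_{\mathcal E_\ell}-C(n\Xi)^{1/2}/\epsilon .
$$
Take expectations, use (5), (10) and (11), and let $\ell\to\infty$. This yields
$$
P(C_n'\not\subset F)+\epsilon\ge(1-\alpha')P(C_N\not\subset F^+)-\frac C{\epsilon\sqrt K},
$$
which proves (b) for large $K$.

For (a), draw the balls with replacement. Then $\mathsf R=R_1^n$ and $\mathsf Q=Q_1^n$, so only validity over $\mathcal M$ is used. Identity (10) now holds up to the probability that some ball is drawn twice. This probability is at most
$$
\binom n2\sum_Ip_I^2\,E\Big(\frac2{N_I+1}\Big)\le\frac{n^2}N\le\frac1K .
$$
The rest of the argument is unchanged. ∎

### 7.4 Proof of Theorem 3

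#### The problem

Let $W=(U,S,T)$, where $U\in\mathbb F_2^d$ and $S,T\in\{-1,1\}$, and let $Y,Z\in\{-1,1\}$. Put $m_g=Sg(W)$. Let $\mathcal G$ be the convex hull of the functions $\pm g_b$, where
$$
g_b(W)=\tfrac12ST(-1)^{b\cdot U},\qquad b\in\mathbb F_2^d .
$$
For a law $\pi$ of $U$, define $P_\pi$ as follows. The variables $S,T,Y$ are fair signs, $\zeta$ is a sign with mean $1/2$, all of these and $U$ are independent, and $Z=S\zeta$. Then $g=0$ solves (1), and $E(2Z\mid W)=S$ is the Riesz representer. Hence $(P_\pi,0)\in\mathcal M_0$ and $\varphi=0$.

Fix an integer $r$ with $(r+1)\delta>2$. By invertibility of a Vandermonde matrix, there are $a_1,\dots,a_r$ with
$$
\sum_la_ll^j=0\quad(2\le j\le r),\qquad \eta:=\sum_la_ll>0 .
$$
Scale them so that $\sum_la_l^+l=1$, where $a_l^\pm$ denote the positive and negative parts. Put $\theta_0=\eta/16$. Let $\mathcal F$ consist of the laws $P_\pi$ for which $\pi$ has at most $2d$ support points.

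#### Part (a)

We use the following consequence of the identity testing theorem of Valiant and Valiant (2017). Given $\epsilon,\beta>0$, there is $C$ such that, for every known law $P$ with at most $s$ support points, a test using $C\sqrt s$ observations distinguishes $P$ from all $Q$ with $\|Q-P\|_{TV}\ge\epsilon$, with both error probabilities at most $\beta$.

Let $P\in\mathcal F$ and $(Q,g)\in\mathcal M$. The function $h=(S-2Z)g+2ZY$ satisfies $|h|\le4$, $E_Ph=0$ and $E_Qh=E_Q(m_g)$. Therefore $|E_Q(m_g)|\le8\|Q-P\|_{TV}$.

Apply the test with $\epsilon=\theta_0/8$ and $\beta=\min(\alpha,\delta)$. Report $[-\theta_0,\theta_0]$ if it accepts $P$, and $\mathbb R$ otherwise. This set is valid and has the required property. Since $s\le32d$, it needs at most $n$ observations when $d=\lfloor n^2/K\rfloor$ for a large constant $K$. We fix this value of $d$.

#### Part (b)

We may take $N=\lfloor n^{2-\delta}\rfloor$ observations. We define two random finite measures $\Lambda_+$ and $\Lambda_-$. For each $l$, the measure $\Lambda_\pm$ has an independent Poisson$(da_l^\pm)$ number of components $(l/d)P_{\delta_u}$, whose locations $u$ are independent and uniform on $\mathbb F_2^d$.

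The measure $\Lambda_-$ also has a diffuse component of mass $\eta$. To define it, draw $b$ uniformly and independently of the locations. In this component $U$ is uniform, $(S,\zeta,Y)$ is distributed as before, and $T=(-1)^{b\cdot U}\chi$. The law of the sign $\chi$ depends only on $\zeta$, with $\chi=1$ if $\zeta=-1$ and $E(\chi\mid\zeta=1)=1/3$. Thus $E(\zeta\chi)=0$ and $E(\chi)=1/2$.

Both total masses have mean one and variance $O(1/d)$. With probability tending to one, the normalization of $\Lambda_+$ belongs to $\mathcal F$. In every component of $\Lambda_-$, we have $E(Y\mid Z)=E(g_b\mid Z)=0$. The mean of $Sg_b$ is $1/4$ in the diffuse component and zero in the others. Hence, with probability tending to one, the normalization of $\Lambda_-$ and a suitable multiple of $g_b$ form a pair in $\mathcal M$ with parameter $\eta/8=2\theta_0$.

Observe a Poisson process with intensity $2N\Lambda_\pm$, listed in random order, and put $s=2N/d=O(n^{-\delta})$. The numbers of nondiffuse components that produce exactly $j$ points, for $j\ge1$, are independent Poisson variables with means
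$$
d\sum_la_l^\pm e^{-sl}(sl)^j/j!\,.
$$
Count each diffuse point as a component that produces one point. This adds $ds\eta$ to the mean for $j=1$ under $\Lambda_-$. On expanding the exponentials, all terms of degree at most $r$ in $s$ agree between the two cases. The sum over $j$ of the absolute differences of the means is therefore $O(ds^{r+1})=o(1)$. So the two vectors of counts are $o(1)$ apart in total variation.

Given these counts, each component has an independent uniform location. There are $o(d)$ diffuse points with probability tending to one, and their locations are then linearly independent with probability tending to one. In that case their signs $(-1)^{b\cdot U}$ are independent and fair, so their other coordinates are distributed exactly as in the nondiffuse components. The two observed processes are therefore $o(1)$ apart in total variation.

Each process has at least $N$ points with probability tending to one. Given this event and $\Lambda_\pm$, its first $N$ points are an independent sample from the normalized measure. A valid set contains $2\theta_0$ with probability at least $1-\alpha-o(1)$ under $\Lambda_-$, and hence also under $\Lambda_+$. Some member of $\mathcal F$ then satisfies (b). ∎

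### 7.5 Proof of Proposition 1

Let $(Q,g)\in\mathcal M$. It suffices to approximate $Q$ in total variation by laws $Q''$ with $(Q'',g)\in\mathcal M_0$. The parameters then converge. Validity over $\mathcal M_0$ implies that, for every $\eta>0$, the confidence set is within $\eta$ of $E_Q(m_g)$ with $Q$-probability at least the nominal level.

#### Making the Riesz representer bounded

Let $\mathsf N$ be the kernel that keeps $x$ and redraws $w$ from $(\nu_g^++\nu_g^-)/2$. Put
$$
R=\sum_{i\ge0}2^{-i-1}Q_{(W,X)}\{(\mathsf K+\mathsf N)/2\}^i .
$$
Then $Q_{(W,X)}\le2R$ and $R\mathsf K+R\mathsf N\le4R$.

Extend $R$ to a law in $\mathcal P(\mu)$ by adjoining independent $Z$ and $Y$, where $Y$ has a nondegenerate law $\nu$. Let $R^*$ result from the construction in Lemma 1(a). It is at least $c/3$ times the extended law, and its $(W,X)$-marginal is at most $R+2R\mathsf N\le9R$.

For small $\epsilon$, put $Q'=(1-\epsilon)Q+\epsilon R^*$. Then $(Q',g)\in\mathcal M$, and $Q'_{(W,X)}$ lies between two positive multiples of $R$. Hence $Q'_{(W,X)}\mathsf K\le C'Q'_{(W,X)}$, and the Riesz representer $\alpha_{Q'}$ exists and is bounded, say by $b>0$.

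Also $Q'(dy\mid x)\ge c'\nu(dy)$ for some $c'>0$. By tilting this part, we can produce a dominated law of $Y$ with any mean within a fixed distance $\delta_0>0$ of $E_{Q'}(Y\mid X)$.

#### Creating a dual solution

Let $H(dz\mid w,x)$ be a kernel whose density with respect to a fixed dominated law lies in $[1-\delta,1+\delta]$. With a small probability $\epsilon'(X)$, discard $(Y,Z)$ and draw a new $Z$ from $H$. Then draw a new $Y$ whose mean is the conditional mean of $g$ given $X$ and the new $Z$, among the units so modified.

That mean is within $2\delta/(1-\delta)$ of $E_{Q'}(g\mid X)=E_{Q'}(Y\mid X)$, so the operation is possible for small $\delta$. It preserves equation (1) and the law of $(W,X)$, and hence the Riesz representer. It remains to choose $H$.

Suppose that $\mu_Z$ is atomless. Take disjoint sets $\mathcal Z_0,\mathcal Z_+,\mathcal Z_-$ of finite positive measure, the last two having small probability. First replace every value of $Z$ in $\mathcal Z_+\cup\mathcal Z_-$ by an independent uniform draw from $\mathcal Z_0$, which preserves (1). Then apply the operation with constant $\epsilon'$ and with $H$ spreading mass $(1\pm\delta\alpha_{Q'}/b)/2$ uniformly on $\mathcal Z_\pm$. The function $q=b(1_{\mathcal Z_+}-1_{\mathcal Z_-})/(\epsilon'\delta)$ is a dual solution.

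Suppose instead that $Z$ and $W$ take $r$ values. Let $H$ be an invertible stochastic matrix close to the uniform one, and let $\Pi_x$ be the matrix of the law of $Z$ given $W$ and $X=x$. The determinant of $(1-\epsilon')\Pi_x+\epsilon'H$ is a polynomial in $\epsilon'$ of degree at most $r$, with value $\det H\ne0$ at one. By Lagrange interpolation, among any $r+1$ fixed small positive numbers we can choose $\epsilon'(x)$ so that its modulus is bounded below uniformly in $x$. Applying the inverse matrix to $\alpha_{Q'}(\cdot,x)$ gives a bounded dual solution. ∎

### 7.6 Proof of Proposition 2

We work in the sequential model. Let $g$ be the true solution and let $\rho\in\mathbb R^n$ be its residual vector. Given $V_1,\dots,V_n$, the coordinates of $\rho$ are martingale differences in $[-2,2]$. Hoeffding's lemma gives $E\exp(a^\top\rho)\le\exp(2\|a\|^2)$ under this conditioning.

We have $n\mathrm{AR}_{n,k}(g)^2=\|\Pi\rho\|^2$, where $\Pi$ is an orthogonal projection of rank at most $J_k$ determined by the $V_i$. For a conditionally independent $\xi\sim N(0,\Pi)$,
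$$
E\exp(\|\Pi\rho\|^2/16)=E\exp(\xi^\top\rho/\sqrt8)\le E\exp(\|\xi\|^2/4)\le2^{J_k/2}.
$$
Thus $\mathrm{AR}_{n,k}(g)>t_{n,k}$ has probability at most $(\alpha/4)(\sqrt2/e)^k$. These bounds sum to less than $\alpha/2$. By the Azuma–Hoeffding inequality, $\mathbb P_nm_g$ differs from the parameter by more than $\inf_kt_{n,k}$ with probability at most $2(\alpha/4)^2<\alpha/2$. Outside these events, the parameter belongs to $C_n$. ∎

### 7.7 Proofs of Propositions 3 and 4

For Proposition 3, the law of large numbers shows that the identified set is contained in $\Theta(P)$. Conversely, let $\theta\in\Theta(P)$. The uniform law of large numbers and compactness give $g_k\in\mathcal G$ with $E_P(m_{g_k})=\theta$ and $E_P(1_I\rho_{g_k})=0$ for all $I\in\mathcal I_k$. Any limit point of $(g_k)$ solves (1) and has parameter $\theta$. ∎

For Proposition 4, we use the following bound. If $q(V)$ and $h(O)$ are bounded, then
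$$
m_g+q\rho_g\le h\ \text{ for all }g\in\mathcal G\quad\Longrightarrow\quad\sup\Theta(P)\le E_Ph. \tag{14}
$$
Indeed, if $q'$ is constant on the cells of $\mathcal I_k$, then
$$
\theta\le\mathbb P_n(h+2|q-q'|)+(1+\|q'\|_\infty)\Delta_{n,k}(\theta).
$$
Taking expectations and approximating $q$ in $L^1(P)$ proves (14). The lower endpoints are treated symmetrically.

For the reverse inclusions, we choose $g$ depending on the sample so that the expression in (4) tends to zero by the law of large numbers. Any finitely many values in $[-B,B]$ can be interpolated by a member of $\mathcal G$. Put $r(V)=E_P(Y\mid V)$, and note that $|r|\le B$.

*(a)* Take $q=2A-1$ and $h=qY+B$ in (14). Conversely, let $\mathcal L_k(g)$ consist of singletons. The $W_i$ are almost surely distinct. For $|s|\le B$, choose
$$
g(W_i,A_i,L_i)=r(V_i),\qquad g(W_i,1-A_i,L_i)=-(2A_i-1)s .
$$
The moments in (4) tend to zero, and $\mathbb P_nm_g\to E_P\{(2A-1)Y\}+s$.

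*(b)* Take $h=qY+B|a-q|$ in (14). Conversely, interpolation shows that $E_P(aG)\in\Theta(P)$ for every $G(Z,W)\in[-B,B]$ with $E_P(G\mid Z)=r(Z)$. These values form an interval. Let $q(Z)$ be a conditional $(B-r)/(2B)$-quantile of $a(W)$. Set $G=B$ where $a>q$ and $G=-B$ where $a<q$, and choose its value on ties so that $E_P(G\mid Z)=r$. Then $E_P(aG)=E_Ph$, so the endpoint is attained.

*(c)* Put $D=E_P(Y-BS\mid V)$. Since $m_g+|g-BS|\le2B$, we can take $q=-\operatorname{sign}(D)$ and $h=2B+q(Y-BS)$ in (14). This gives the upper bound.

Conversely, let $\mathcal L_k(g)$ be determined by placing the pair $(g(0,x),g(1,x))$ in a fixed grid. The $X_i$ are distinct, so we may prescribe this pair separately for each observation. Put $r_w=E_P(Y\mid W=w,V)$ and $p=P(W=0\mid V)$.

If $D\ge0$, then $D\le p(r_0+B)$, because $r_1\le B$. Mark each such observation with $W=0$ independently with probability $D/\{p(r_0+B)\}$. Assign the pair $(r_0,B)$ to marked observations and $(-B,B)$ to the others. Given $V$, both types have mean residual zero, and the mean of $m_g$ is $2B-D$. If $D<0$, use the observations with $W=1$ symmetrically. This attains the upper endpoint, and the lower endpoint is analogous. Choosing between the two constructions by independent coins gives every intermediate value. ∎

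### 7.8 Auxiliary results

**Lemma 1.** *Let $R\in\mathcal P(\mu)$, $g\in\mathcal G$ and $e=E_R(\rho_g\mid V)$.*

*(a) There is $Q$ with $(Q,g)\in\mathcal M$, $Q_V=R_V$ and $\|Q-R\|_{TV}\le E_R|e|/c$.*

*(b) If $\operatorname{var}_R(Y\mid V,W)\ge\sigma^2$, there is $Q$ with $(Q,g)\in\mathcal M$, $Q_V=R_V$ and*
$$
\mathrm{KL}(R\,\|\,Q)+|E_Q(m_g)-E_R(m_g)|\le C\,E_R(e^2),
$$
*where $C$ depends only on $c$ and $\sigma$.*

*Proof.* (a) Given $V$, let $\nu$ be whichever of $\nu_g^\pm(\cdot\mid X)$ has mean residual $e'$ of sign opposite to that of $e$. Replace $(Y,W)$ by a draw from $\nu$ with probability $p=|e|/(|e|+|e'|)$. The mean residual becomes zero. Moreover, $p\le|e|/c$ and $1-p\ge c/3$.

(b) Where $|e|>\sigma^2/4$, use the construction in (a). The conditional divergence is at most $\log(3/c)$, and the conditional mean of $m_g$ changes by at most 4. Both are at most $Ce^2$.

Where $|e|\le\sigma^2/4$, multiply the conditional density by $1+u$, with
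$$
u=-e\,\frac{Y-E_R(Y\mid V,W)}{\operatorname{var}_R(Y\mid V,W)},\qquad |u|\le\frac12 .
$$
This preserves the law of $W$ given $V$ and lowers the conditional mean of $Y$ by $e$. Since $-\log(1+u)\le-u+u^2$, the conditional divergence is at most $e^2/\sigma^2$. Integrating over $V$ proves the claim. ∎
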